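\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

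\title{Generic vanishing for real hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a generic vanishing theorem for closed arithmetic hyperbolic $n$-manifolds of simplest type. On a suitable finite cover, and for every local system over every field, the rank one twists with nonzero homology in degree $j$ have codimension at least $|n-2j|$. As a consequence, the maximal free abelian cover has no homology above degree $n/2$, and the vanishing of completed cohomology predicted by Calegari--Emerton holds integrally once the congruence tower is enlarged by an abelian one. The proof is an induction over totally geodesic hypersurfaces. Its input is a uniform vanishing theorem, which we derive from Chen's computation of $L^2$-Betti numbers in arbitrary characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

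\subsection{Motivation for generic vanishing}
Some closed manifolds have rather small infinite covers which behave, homologically, like complexes of half the dimension. Two families of examples are well known.

\begin{itemize}
\item Let $Y$ be a smooth projective complex variety with finite Albanese map. Then the maximal free abelian cover of $Y$ has no homology above degree $\dim_{\mathbb C}Y$. The generic vanishing theorems, which originate with Green--Lazarsfeld \cite{GL}, make this more precise: away from the middle degree, a rank one local system on $Y$ rarely has homology, and more rarely the further the degree is from the middle.

\smallskip

\item Let $Y$ be a Shimura variety. Then every mod $p$ cohomology class of degree $>\dim_{\mathbb C}Y$ dies in the $p$-adic congruence tower. This line of work begins with Scholze \cite{Scho}, and the general case is due to He \cite{He}.
\end{itemize}

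The proofs use complex geometry in the first case and $p$-adic geometry in the second. Calegari and Emerton \cite[Conjecture 1.5]{CE} nevertheless expect the second phenomenon for all arithmetic locally symmetric spaces. For a real hyperbolic $n$-manifold they predict vanishing above degree $n/2$. Here there is no algebraic variety in sight, and one may ask whether \emph{any} $p$-adic analytic tower has this effect. We approach this through the first phenomenon.

\medskip

Let $M$ be a closed connected $n$-manifold. Put $B(M)=H_1(M,\Z)/\mathrm{torsion}$, and let $M^{ab}\to M$ be the cover with group $B(M)$. For an algebraically closed field $k$ we have the torus $T(M)=\Hom(B(M),k^\times)$. Local systems always have finite rank. If $V$ is a local system of $k$-vector spaces on $M$, its \emph{jump loci} are the Zariski closed sets
\[
Z_j(M,V)=\{\chi\in T(M)\mid H_j(M,V\otimes\chi)\neq 0\}.
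\]

\begin{defi}\label{def:gv}
We say that $M$ \emph{satisfies generic vanishing} if
\[
\codim Z_j(M,V)\geq |n-2j|
\]
for every algebraically closed field $k$, every $k$-local system $V$ on $M$ and every $j$. The empty set has infinite codimension.
\end{defi}

For varieties with finite Albanese map and $k$ of characteristic zero, this inequality is a theorem; see \cite{Schn,BSS}, and \cite{KW} for closely related results.

\begin{ques}\label{question}
Does a closed hyperbolic manifold have a finite cover which satisfies generic vanishing?
\end{ques}

\subsection{Main results}
We have not seen Question \ref{question} in print in this form, but a good deal of earlier work bears on it.

\begin{itemize}
\item For $n=2$ the question is elementary. For $n=3$ a positive answer follows from Agol's theorems \cite{Ag13}, which provide a fibered cover with first Betti number at least three.

\smallskip

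\item Dodziuk \cite{Do} showed that the $L^2$-Betti numbers of closed hyperbolic manifolds vanish outside the middle degree. Chen \cite{Ch2} recently proved the analogue over every field, when the fundamental group is virtually residually finite rationally solvable (RFRS). By the methods of Kielak \cite{Ki}, Jaikin-Zapirain \cite{JZ} and Fisher \cite{Fi}, such results make Novikov homology vanish on a finite cover. This corresponds to the bound $\codim Z_j\geq 1$ for $j\neq n/2$.

\smallskip

\item Induction on the dimension by cutting along hypersurfaces was applied to $L^2$-Betti numbers by Okun--Schreve \cite{OS} and Avramidi--Okun--Schreve \cite{AOS}. Closest to our argument is \cite{Ch1}, where twisted $L^2$-Betti numbers of certain arithmetic manifolds are estimated by the $L^2$-Betti numbers of hypersurfaces. One can regard this as an $L^2$-counterpart of a codimension two bound.
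\end{itemize}

We answer Question \ref{question} for manifolds with enough totally geodesic hypersurfaces. A \emph{wall system} for a closed hyperbolic manifold $\G\backslash\HH^n$ is a locally finite, $\G$-invariant set of hyperplanes which cuts $\HH^n$ into bounded regions.

\begin{theo}\label{main}
Let $M$ be a closed hyperbolic manifold which admits a wall system. Then $M$ has a finite cover $M_0$ which satisfies generic vanishing, as does every finite connected cover of $M_0$.

This applies to all closed arithmetic hyperbolic manifolds of simplest type, and so to all closed arithmetic hyperbolic manifolds of even dimension. It also applies to all manifolds commensurable with a compact hyperbolic reflection orbifold.
\end{theo}

The cover $M_0$ depends neither on the field nor on the local system. We take it to be orientable, and write $q_0=\lfloor n/2\rfloor$ and $l_0=n-2q_0$. These are the usual invariants of $\mathrm{SO}(n,1)$.

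\begin{coro}\label{abelian}
Let $M_0$ be as in Theorem \ref{main}, and let $b$ be its first Betti number.
\begin{enumerate}
\item Let $L$ be a local system of free $\Z$-modules, or of vector spaces over a field, on $M_0$. Then $H_j(M_0^{ab},L)=0$ for $j>q_0$. In the first case, $H_{q_0}(M_0^{ab},L)$ is a torsion-free abelian group.

\smallskip

\item Let $V$ be a local system over a field. The set of $j$ with $H_j(M_0,V)\neq0$ is either empty or an interval containing $q_0$ and $q_0+l_0$.

\smallskip

\item Let $V$ be as in (2), and let $M_0(N)$ be the cover of $M_0$ with group $B(M_0)/N$. Then $\dim H_j(M_0(N),V)=O(N^{b-|n-2j|})$ as $N\to\infty$.
\end{enumerate}
\end{coro}

Since arbitrary local systems are allowed, we can also treat nonabelian towers. Let $\cG$ be a compact $p$-adic Lie group and let $\pi_1(M_0)\to\cG$ be a homomorphism with dense image. Each open normal subgroup $U\sub\cG$ gives a finite cover $M_U\to M_0$, and we put
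\[
\tH^j=\varprojlim_s\varinjlim_U H^j(M_U,\Z/p^s),\qquad \tH_j=\varprojlim_U H_j(M_U,\Zp).
\]

\begin{theo}\label{completed}
Let $M_0$ be as in Theorem \ref{main} and let $p$ be any prime. Assume that $\pi_1(M_0)\to B(M_0)\otimes\Zp$ factors through a continuous homomorphism from $\cG$. Then:
\begin{enumerate}
\item For $j>q_0$ we have $\varinjlim_U H^j(M_U,\Z/p^s)=0$ for all $s$. In particular $\tH^j=0$.

\smallskip

\item For $j>q_0$ we have $\tH_j=0$. The module $\tH_{q_0}$ has no $p$-torsion.

\smallskip

\item For $j\leq q_0$, the Iwasawa module $\tH_j$ has codimension at least $q_0+l_0-j$. If $\cG=B(M_0)\otimes\Zp$, it has codimension at least $n-2j$.
\end{enumerate}
\end{theo}

For arithmetic $M$, this applies to the compositum of the $p$-adic congruence tower with the tower $(M_0(p^m))_m$. We do not prove the Calegari--Emerton conjecture itself. That conjecture concerns the congruence tower alone, and our method gives no way to remove the abelian directions.

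\medskip

The proof of Theorem \ref{main} has two steps.

\smallskip

\textbf{Step One.} We find a finite cover, and finitely many embedded totally geodesic hypersurfaces $\Sigma_a$ in it, such that twisting generically across the $\Sigma_a$ kills the homology of \emph{every} local system in degrees $<n/2$.

\smallskip

\textbf{Step Two.} Using the theorem for the $\Sigma_a$, we show that a component of a jump locus which is too large must be invariant under twisting across each $\Sigma_a$. This contradicts Step One.

\subsection{Step One: Division rings}
Chen's theorem says that the chain complex of $\HH^n$ becomes exact below the middle degree over a certain division ring $D$. This ring contains the group algebra of a finite index subgroup $G\sub\pi_1(M)$. The results of \cite{Ki,JZ,Fi} convert such exactness into a statement about some character of some finite index subgroup. For Step Two, the character has to be built from totally geodesic hypersurfaces.

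We therefore construct an RFRS tower, in the sense of Agol \cite{Ag08}, using only intersection numbers with walls. Following Kielak's strategy, we show that every element of $D$ can be expanded at some finite level of this tower. We use iterated Laurent series in place of Novikov rings, which removes all questions of convergence. A partial contraction of the chain complex over $D$ can then be specialized at any local system.

\subsection{Step Two: Cutting along hypersurfaces}
Let $\Sigma$ be an embedded two-sided hypersurface. Twisting across $\Sigma$ changes a local system neither on $\Sigma$ nor on its complement. So if $\Sigma$ has no homology in degrees $\leq j$, the twist does not affect the homology of the ambient manifold in those degrees.

By induction, the characters for which $\Sigma$ does have such homology form a set $Y$ of codimension at least $n-1-2j$. This is one less than the bound we want. The missing unit comes from the fact that $Y$ is itself invariant under the twist. A component of the jump locus of codimension $\leq n-1-2j$ is either a component of $Y$ or generically outside $Y$, and in both cases it is invariant.

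\medskip

Section \ref{sec:prelim} contains preliminaries on jump loci, walls and division rings, including the statement of Chen's theorem. Step One occupies Section \ref{sec:one}, and Step Two occupies Section \ref{sec:two}. Only Theorem \ref{step one} passes from the first of these sections to the second. Corollary \ref{abelian} and Theorem \ref{completed} are deduced in Section \ref{sec:towers}.

\section{Preliminaries}\label{sec:prelim}

Manifolds and covers are connected unless we say otherwise. Chain complexes of universal covers are left modules over the fundamental group, and coefficient modules are right modules. We count a circle as a closed hyperbolic $1$-manifold.

\subsection{Jump loci}
The groups $H_j(M,V\otimes\chi)$ are computed by a complex of finite-dimensional vector spaces whose differentials are regular functions of $\chi$. So $Z_j(M,V)$ is indeed closed. We write $Z_{\leq j}(M,V)=\bigcup_{i\leq j}Z_i(M,V)$.

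Let $w$ be the orientation character of $M$. By Poincar\'e duality, inversion on $T(M)$ carries $Z_j(M,V)$ to $Z_{n-j}(M,V^\vee\otimes w)$. Hence $M$ satisfies generic vanishing if and only if
\begin{equation}\label{half}
\codim Z_{\leq j}(M,V)\geq n-2j\quad\text{for all $k$, all $V$ and all $j<n/2$.}
\end{equation}

\begin{lemm}\label{pullback}
Let $\Sigma$ be a closed $m$-manifold which satisfies generic vanishing, and let $\pi:\Sigma'\to\Sigma$ be a finite cover. Let $f:\Sigma'\to M$ be a continuous map to a closed manifold such that
\[
\pi^*H^1(\Sigma,\Q)\sub f^*H^1(M,\Q).
\]
Then for every $k$-local system $V$ on $\Sigma'$ and every $j$, the closed set
\[
\{\chi\in T(M)\mid H_j(\Sigma',V\otimes f^*\chi)\neq0\}
\]
has codimension at least $|m-2j|$ in $T(M)$. In particular, $\Sigma'$ satisfies generic vanishing.
\end{lemm}

\begin{proof}
Let $T'$ and $T''$ be the images of $T(M)$ and $T(\Sigma)$ in $T(\Sigma')$. These are subtori, with rational cocharacter spaces $f^*H^1(M,\Q)$ and $\pi^*H^1(\Sigma,\Q)$. Thus $T''\sub T'$. For $\chi\in T'$ and $\eta\in T(\Sigma)$, Shapiro's lemma gives
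\[
H_j(\Sigma',V\otimes\chi\otimes\pi^*\eta)=H_j(\Sigma,\pi_*(V\otimes\chi)\otimes\eta).
\]
Taking preimages under a surjective homomorphism of tori preserves codimension. So the hypothesis on $\Sigma$ shows that $Z_j(\Sigma',V)\cap\chi T''$ has codimension at least $|m-2j|$ in $\chi T''$. This holds for every fibre of $T'\to T'/T''$, so $Z_j(\Sigma',V)\cap T'$ has codimension at least $|m-2j|$ in $T'$. Now take the preimage in $T(M)$. The last assertion is the case $f=\mathrm{id}$.
\end{proof}

\subsection{Walls}\label{sec:walls}
Let $M=\G\backslash\HH^n$ be closed. We first justify the examples in Theorem \ref{main}. If $\G$ is arithmetic of simplest type, then the hyperplanes which are rational for the defining quadratic form are dense, and each has a locally finite $\G$-orbit (see \cite{BHW}). Choose a compact polyhedron, bounded by rational hyperplanes, whose interior surjects onto $M$. The orbits of its bounding hyperplanes form a wall system. If $\G$ is commensurable with a cocompact reflection group, take all $\G$-translates of the mirrors.

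\medskip

Now let $\cW$ be a wall system, whose elements we call \emph{walls}, and assume $n\geq2$. By local finiteness there are finitely many orbits of walls, and the stabilizer $\G_W$ of a wall $W$ acts cocompactly on $W$. The intersections of $W$ with the other walls form a wall system for $\G_W\backslash W$, since each of the resulting regions of $W$ lies in the closure of a region of $\HH^n$.

Let $X$ be the $\mathrm{CAT}(0)$ cube complex dual to $\cW$. Its hyperplanes correspond equivariantly to the walls, and we use the same letters for both. Distinct walls which meet give hyperplanes which cross, and each region of $\HH^n$ gives a vertex of $X$. Two distinct hyperplanes \emph{osculate} if they do not cross but their carriers have a common vertex.

The group $\G$ acts properly and cocompactly on $X$ \cite{Sa,BW}, and freely because it is torsion-free. By \cite[Theorem 1.1]{Ag13}, a hyperbolic group with such an action has a finite index subgroup with special quotient. Combined with \cite[\S\S 3, 4 and 7]{HW}, this gives the following.

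\begin{theo}[Agol, Haglund--Wise]\label{special}
There is a finite index subgroup $G\sub\G$ with the following properties.
\begin{enumerate}
\item No element of $G$ preserves a wall and exchanges its two sides.
\item If $g\in G$ and $gW\neq W$, then $W$ and $gW$ neither cross nor osculate.
\item If $U$ and $W$ osculate, then no $G$-translate of $U$ crosses $W$.
\item $G$ embeds in a right-angled Artin group.
\item Every quasiconvex subgroup of $G$ is a retract of a finite index subgroup of $G$.
\end{enumerate}
\end{theo}

Fix such a $G$ and, using (1), a $G$-invariant coorientation of the walls. Let $H\sub G$ have finite index. By (1) and (2), each orbit $a\in H\backslash\cW$ projects to an embedded, two-sided, closed, totally geodesic hypersurface $\Sigma_a\sub H\backslash\HH^n$. Intersection number with $\Sigma_a$ is a homomorphism
\[
\varphi_a:H\to\Z.
\]
Equivalently, $\varphi_a(h)$ is the signed number of hyperplanes in $a$ crossed by an edge path from $x$ to $hx$, for any vertex $x$ of $X$. We write
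\[
\alpha_H=(\varphi_a)_a:H\to\Z^{H\backslash\cW}.
\]
For $t=(t_a)\in(k^\times)^{H\backslash\cW}$, let $\chi_t$ be the character $h\mapsto\prod_a t_a^{\varphi_a(h)}$ of $H$.

\subsection{Laurent series and division rings}\label{sec:series}
Let $K$ be a normal subgroup of $G$. A \emph{$(G,K)$-ring} is a ring $R$ with an action of $G$ and a $G$-equivariant homomorphism $u:K\to R^\times$, such that each $\kappa\in K$ acts on $R$ as conjugation by $u(\kappa)$.

Suppose that $K'\supseteq K$ is also normal in $G$, that $K'/K$ is free abelian of finite rank, and that $o$ is a translation-invariant total order on $K'/K$. Choose coset representatives $g_c\in K'$ for $c\in K'/K$. We write $R((K'/K,o))$ for the Malcev--Neumann ring of formal sums $\sum_c r_c[g_c]$ with well-ordered support. Its multiplication is determined by the rules
\[
[\kappa g]=u(\kappa)[g],\qquad [g]r=(g\cdot r)[g],\qquad [g][g']=[gg'].
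\]
This ring is functorial in the $(G,K)$-ring $R$. A series whose leading coefficient (the one of least index) is a unit of $R$ is itself a unit, by the usual geometric series.

An element $g\in G$ induces an isomorphism $R((K'/K,o))\to R((K'/K,go))$. So if $O$ is a finite $G$-stable set of orders, then $\prod_{o\in O}R((K'/K,o))$ is a $(G,K')$-ring, with $u(g)=[g]$ in each factor.

\medskip

Let $F$ be a prime field. Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, so $G$ has a bi-invariant order. Thus $F[G]$ embeds in the Malcev--Neumann division ring $F((G))$. For a subgroup $K\sub G$, let $D(K)$ be the division subring generated by $F[K]$.

The elements of $D(K)$ are series supported on $K$, so representatives of distinct cosets of $K$ are linearly independent over $D(K)$. In particular $D(G)$ is the Hughes-free division ring of fractions of $F[G]$, which is unique by \cite{Hu}. For $K\sub K'$ as above, it also follows that $D(K)$ and $K'$ generate a crossed product $D(K)*(K'/K)$. This is a Noetherian domain with ring of fractions $D(K')$. Its inclusion in the division ring of series therefore extends uniquely to an embedding
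\[
\iota_o:D(K')\to D(K)((K'/K,o)).
\]
By uniqueness, $(\iota_o)_{o\in O}$ is a homomorphism of $(G,K')$-rings.

\medskip

Let $C_\bullet$ be the chain complex of $\HH^n$ for a triangulation lifted from $M$. It is a bounded complex of finite free $\Z[G]$-modules. The group $G$ is RFRS (this also follows from Lemma \ref{tower} below), so the next result applies to it.

\begin{theo}[{Chen, \cite[Theorem 1.1]{Ch2}}]\label{chen}
Let $G$ be the fundamental group of a closed hyperbolic $n$-manifold, and assume that $G$ is RFRS. Let $F$ be a field and let $D$ be the Hughes-free division ring of fractions of $F[G]$. Then $H_j(D\otimes_{\Z[G]}C_\bullet)=0$ for $2j\neq n$.
\end{theo}

\begin{rema}
For $F=\Q$ these groups compute the usual $L^2$-Betti numbers, and the theorem is Dodziuk's \cite{Do}. The case of positive characteristic is proved in the preprint \cite{Ch2}, using a recent preprint of Goel on Dirichlet $L$-values. For a given $M$ we invoke it at only finitely many primes. In all other characteristics, the inequality of Theorem \ref{main} needs only the case $F=\Q$.
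\end{rema}

\section{Twisting across walls}\label{sec:one}

We keep $\cW$ and $G$ as in \S\ref{sec:walls}. Our aim is the following theorem.

\begin{theo}\label{step one}
There is a finite index subgroup $H\sub G$ with the following property. For every algebraically closed field $k$ and every finite-dimensional representation $V$ of $H$ over $k$, there exists $t\in(k^\times)^{H\backslash\cW}$ such that
\[
H_j(H,V\otimes\chi_t)=0\quad\text{for all }j<n/2.
\]
\end{theo}

\subsection{The wall tower}
Put $H_1=K_0=G$, and for $i\geq1$ put
\[
K_i=\Ker(\alpha_{H_i}),\qquad H_{i+1}=\Ker(\alpha_{H_i}\bmod 2).
\]
These subgroups are normal in $G$. Indeed, if $H_i$ is normal, then conjugation by $G$ permutes the coordinates of $\alpha_{H_i}$. The $H_i$ have finite index. On $H_{i+1}$, each coordinate of $\alpha_{H_i}$ is a sum of coordinates of $\alpha_{H_{i+1}}$. Hence
\[
K_{i+1}\sub K_i\sub H_{i+1}\qquad(i\geq0).
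\]
The group $K_i/K_{i+1}$ is a subgroup of the finitely generated free abelian group $H_{i+1}/K_{i+1}$. In particular $H_{i+1}$ acts trivially on it by conjugation, so every order on it has a finite $G$-orbit. We fix one such orbit $O_i$ for each $i\geq0$.

\begin{lemm}\label{tower}
We have $\bigcap_iH_i=\{1\}$, and hence $\bigcap_iK_i=\{1\}$.
\end{lemm}

\begin{proof}
We claim that any two distinct hyperplanes $W,W'$ of $X$ lie in different $H_i$-orbits for large $i$. We argue by induction on the number $s$ of hyperplanes which separate them, and we may assume $W'\in GW$.

By Theorem \ref{special}(2), the carriers of $W$ and $W'$ are disjoint. Let $\gamma$ be a shortest edge path from the first carrier to the second, starting at a vertex $y$. It crosses exactly the separating hyperplanes $U_1,\dots,U_s$, once each and in this order, and $s\geq1$. The hyperplane $U_1$ osculates with $W$. By Theorem \ref{special}(2) and (3), no $G$-translate of $U_1$ equals or crosses $W$. The same then holds for $W'$.

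For $2\leq e\leq s$, any hyperplane separating $U_1$ from $U_e$ is among $U_2,\dots,U_{e-1}$. So by induction we can choose $i$ such that the orbit $a=H_iU_1$ contains none of $U_2,\dots,U_s$. Suppose that $h\in H_i$ and $hW=W'$. Join $y$ to $hy$ by $\gamma$, followed by a path in the carrier of $W'$. The second path crosses only $W'$ and hyperplanes which cross $W'$, and none of these lies in $a$. Therefore $\varphi_a(h)=\pm1$ and $h\notin H_{i+1}$. This proves the claim.

Now let $g\neq1$ and let $x$ be a vertex. The hyperplanes separating $x$ from $gx$ form a nonempty finite set, and for large $i$ they lie in distinct $H_i$-orbits. If $g\in H_i$ for such an $i$, then some coordinate of $\alpha_{H_i}(g)$ is $\pm1$. Thus $g\notin H_{i+1}$.
\end{proof}

\subsection{Expansions at finite level}
Fix a prime field $F$. In this subsection $\Lambda$ ranges over the finitely generated subrings of $F$. Thus $\Lambda=\Z[1/N]$ if $F=\Q$, and $\Lambda=F$ otherwise.

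For $0\leq i\leq r$ we define $R_i^{\Lambda,r}\sub D(K_i)$ by descending induction on $i$. Put $R_r^{\Lambda,r}=\Lambda[K_r]$. For $i<r$, let $R_i^{\Lambda,r}$ be the set of $x\in D(K_i)$ such that, for every $o\in O_i$, all coefficients of
\[
\iota_o(x)\in D(K_{i+1})((K_i/K_{i+1},o))
\]
lie in $R_{i+1}^{\Lambda,r}$. By the same induction, $R_i^{\Lambda,r}$ is a $G$-stable subring which contains $\Lambda[K_i]$, so it is a $(G,K_i)$-ring. These rings increase with $\Lambda$ and with $r$, and we put
\[
R_i=\bigcup_{\Lambda,\ r\geq i}R_i^{\Lambda,r}.
\]
Elements of $D(K_{i+1})$ have constant expansions, so $R_{i+1}\sub R_i$.

The next statement is a variant of Kielak's description of the Linnell division ring of an RFRS group \cite{Ki}, which was extended to arbitrary fields in \cite{JZ}.

\begin{prop}\label{exhaust}
We have $R_0=D(G)$.
\end{prop}

\begin{proof}
Since $R_0$ is a subring containing $F[G]$, it suffices to show that its nonzero elements are units of $R_0$. We use the following observation.

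\smallskip

$(*)$ \emph{Let $x\in R_i$ be nonzero. If the leading coefficient of $\iota_o(x)$ is a unit of $R_{i+1}$ for every $o\in O_i$, then $x$ is a unit of $R_i$.}

\smallskip

Indeed, $O_i$ is finite. So we can choose $\Lambda$ and $r>i$ such that $x\in R_i^{\Lambda,r}$ and the inverses of all these leading coefficients lie in $R_{i+1}^{\Lambda,r}$. Each $\iota_o(x^{-1})=\iota_o(x)^{-1}$ then has coefficients in $R_{i+1}^{\Lambda,r}$, which proves $(*)$.

\medskip

We first show, for all $i$ at once, that a nonzero $x\in F[K_i]$ is a unit of $R_i$. We use induction on the size of the support of $x$. After multiplying by an element of $K_i$, we may assume that the support contains $1$. If it equals $\{1\}$, there is nothing to prove. Otherwise, Lemma \ref{tower} gives a largest $s\geq i$ such that the support lies in $K_s$. The support then meets at least two cosets of $K_{s+1}$. So for $o\in O_s$, the leading coefficient of $\iota_o(x)$ is a nonzero element of $F[K_{s+1}]$ with smaller support. By induction and $(*)$, $x$ is a unit of $R_s$, and hence of $R_i$.

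\medskip

Now fix $\Lambda$ and $r$. We show by descending induction on $i$ that every nonzero element of $R_i^{\Lambda,r}$ is a unit of $R_i$. The case $i=r$ has just been treated. For $i<r$, the leading coefficients in question are nonzero elements of $R_{i+1}^{\Lambda,r}$, so $(*)$ applies. The case $i=0$ finishes the proof.
\end{proof}

\subsection{Specialization}
The group $G/K_r$ is poly-$\Z$. So for any field $k$, the group algebra $k[G/K_r]$ is a Noetherian domain. Let $Q$ be its division ring of fractions, and write $\bar g\in Q$ for the image of $g\in G$.

\begin{prop}\label{specialize}
Let $\Lambda\to k$ be a homomorphism to a field, and let $\rho:G\to\GL_d(k)$ be a representation. Then there are a $k$-algebra $S$ containing $Q$ and a ring homomorphism
\[
R_0^{\Lambda,r}\to M_d(k)\otimes_kS
\]
which sends each $g\in G$ to $\rho(g)\otimes\bar g$.
\end{prop}

\begin{proof}
Let $S_r=k$, with the trivial structure of $(G,K_r)$-ring. For $i<r$ define the $(G,K_i)$-ring
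\[
S_i=\prod_{o\in O_i}S_{i+1}((K_i/K_{i+1},o)).
\]
The homomorphism $K_i\to S_i^\times$ factors through $K_i/K_r$. Every nonzero element of $k[K_i/K_r]$ maps to a unit of $S_i$. This follows by descending induction, since its leading coefficients are the images of nonzero elements of $k[K_{i+1}/K_r]$. Hence $k[G/K_r]\to S:=S_0$ extends to an embedding of $Q$.

Let $G$ act on $E=M_d(k)$ by conjugation through $\rho$. Make $E\otimes_kS_i$ a $(G,K_i)$-ring, using the diagonal action and the homomorphism $\kappa\mapsto\rho(\kappa)\otimes u(\kappa)$. Since $E$ is finite-dimensional, the rule $(e\otimes s)[g]\mapsto e\rho(g)\otimes s[g]$ defines an isomorphism of $(G,K_i)$-rings
\[
\prod_{o\in O_i}(E\otimes_kS_{i+1})((K_i/K_{i+1},o))\xrightarrow{\ \sim\ }E\otimes_kS_i.
\]

We now construct homomorphisms of $(G,K_i)$-rings $\sigma_i:R_i^{\Lambda,r}\to E\otimes_kS_i$. Let $\sigma_r:\Lambda[K_r]\to E$ be induced by $\rho$. Given $\sigma_{i+1}$, define $\sigma_i$ by first applying $(\iota_o)_{o\in O_i}$, then applying $\sigma_{i+1}$ to the coefficients, and finally applying the displayed isomorphism. As $K_0=G$, the map $\sigma_0$ has the required property.
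\end{proof}

\begin{proof}[Proof of Theorem \ref{step one}]
Choose bases of the modules $C_j$. By Theorem \ref{chen}, for each prime field $F$ there are $D(G)$-linear maps $h_j$ of degree one on $D(G)\otimes_{\Z[G]}C_\bullet$ such that
\begin{equation}\label{contraction}
\partial h_j+h_{j-1}\partial=\mathrm{id}\qquad(0\leq j<n/2),
\end{equation}
where $h_{-1}=0$. These maps have finitely many matrix entries. For $F=\Q$, Proposition \ref{exhaust} shows that the entries lie in $R_0^{\Z[1/N],r}$ for some $N$ and some $r\geq1$. After increasing $r$, the entries for $F=\Fp$ lie in $R_0^{\Fp,r}$ for each of the finitely many primes $p$ dividing $N$. We show that $H=H_r$ has the required property.

\medskip

Any field $k$ receives a homomorphism from $\Z[1/N]$ or from one of these fields $\Fp$. Suppose first that $V$ is the restriction of a representation of $G$, realized on row vectors by $\rho:G\to\GL_d(k)$. Apply Proposition \ref{specialize} to the matrix identities \eqref{contraction}. We obtain
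\[
H_j(G,M_d(k)\otimes_kS)=0\qquad(j<n/2),
\]
where $g$ acts by right multiplication by $\rho(g)\otimes\bar g$. Since $S$ is a nonzero free right $Q$-module, this coefficient module is a nonempty direct sum of copies of $V\otimes_kQ$. So $H_j(G,V\otimes_kQ)=0$ for $j<n/2$.

Put $A=H/K_r\sub\Z^{H\backslash\cW}$, and let $k(A)$ be the fraction field of $k[A]$. The localization $k(A)\otimes_{k[A]}k[G/K_r]$ is a domain of finite dimension over $k(A)$, so it equals $Q$. Thus the $G$-module $Q$ is induced from the $H$-module $k(A)$, and Shapiro's lemma gives
\begin{equation}\label{generic}
H_j(H,V\otimes_kk(A))=0\qquad(j<n/2).
\end{equation}
An arbitrary finite-dimensional representation of $H$ is a direct summand of the restriction of its induction to $G$. So \eqref{generic} holds for it as well.

By semicontinuity, $H_j(H,V\otimes\chi)=0$ for all $j<n/2$ and all $\chi$ in a dense open subset of the torus $\Hom(A,k^\times)$. As $k^\times$ is divisible, every such $\chi$ has the form $\chi_t$.
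\end{proof}

\section{Jump loci of hyperbolic manifolds}\label{sec:two}

\subsection{Invariance of large components}
Let $M$ be a closed manifold and let $S\sub M$ be an embedded, cooriented, closed hypersurface, possibly disconnected. Intersection number with $S$ is a homomorphism $\varphi:B(M)\to\Z$. It defines a one-parameter subgroup
\[
\lambda_S:k^\times\to T(M),\qquad t\mapsto t^{\varphi}.
\]
For a $k$-local system $V$ on $M$, consider the closed set
\[
Y_{\leq j}(S,V)=\{\chi\in T(M)\mid H_i(S,V\otimes\chi)\neq0\text{ for some }i\leq j\}.
\]

\begin{lemm}\label{invariance}
Let $Z$ be an irreducible component of $Z_{\leq j}(M,V)$ such that $\codim Z\leq\codim Y_{\leq j}(S,V)$. Then $\lambda_S(k^\times)\cdot Z=Z$.
\end{lemm}

\begin{proof}
Write $Y=Y_{\leq j}(S,V)$, and let $N\sub M$ be the complement of an open tubular neighborhood of $S$. Loops in $N$ or in $S$ have intersection number zero with $S$. So the local systems $\lambda_S(t)$ are trivial on both $N$ and $S$. In particular $Y$ is stable under $\lambda_S(k^\times)$. Since this group is connected, each irreducible component of $Y$ is stable too.

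If $Z\sub Y$, the assumption on codimensions forces $Z$ to be an irreducible component of $Y$, and we are done.

Otherwise $Z\setminus Y$ is dense in $Z$. For any local system $L$ on $M$, the Thom isomorphism $H_i(M,N;L)\cong H_{i-1}(S,L)$ gives exact sequences
\[
H_i(S,L)\to H_i(N,L)\to H_i(M,L)\to H_{i-1}(S,L).
\]
Let $\chi\notin Y$ and $t\in k^\times$. Then $\lambda_S(t)\chi\notin Y$, so for $i\leq j$ we get
\[
H_i(M,V\otimes\chi)\cong H_i(N,V\otimes\chi)\cong H_i(N,V\otimes\lambda_S(t)\chi)\cong H_i(M,V\otimes\lambda_S(t)\chi).
\]
Therefore $\lambda_S(k^\times)\cdot(Z\setminus Y)\sub Z_{\leq j}(M,V)$. It follows that the closure of $\lambda_S(k^\times)\cdot Z$ is an irreducible subset of $Z_{\leq j}(M,V)$. It contains the component $Z$, so it equals $Z$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}]
The examples were discussed in \S\ref{sec:walls}, and generic vanishing passes to finite covers by Lemma \ref{pullback}. We prove the existence of $M_0$ by induction on $n$. If $n=1$, then $Z_0(M,V)\sub k^\times$ is the finite set of inverses of the eigenvalues of the monodromy, so \eqref{half} holds for $M$ itself.

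\medskip

Let $n\geq2$, and let $H\sub G$ be given by Theorem \ref{step one}. We first construct $M_0$. For each $a\in H\backslash\cW$, choose a wall $W_a\in a$ and let $P_a$ be its stabilizer in $H$. Then $\Sigma_a=P_a\backslash W_a$ admits a wall system. By induction, there is a finite index subgroup $P_a'\sub P_a$ such that $P_a'\backslash W_a$ satisfies generic vanishing.

The subgroup $P_a'$ is quasiconvex. By Theorem \ref{special}(5), there are a finite index subgroup $J_a\sub H$ containing $P'_a$ and a retraction $r_a:J_a\to P_a'$. The kernel of $r_a$ on $J_a\cap P_a$ meets the finite index subgroup $P'_a$ trivially, so it is finite and hence trivial. Thus $J_a\cap P_a=P_a'$. Choose a finite index normal subgroup $\G_0$ of $H$ contained in every $J_a$, and put $M_0=\G_0\backslash\HH^n$.

\medskip

Let $S_a\sub M_0$ be the preimage of $\Sigma_a$. One of its components is $(\G_0\cap P_a)\backslash W_a$, which covers $P_a'\backslash W_a$. If $\psi\in\Hom(P_a',\Q)$, then $\psi\circ r_a$ extends $\psi|_{\G_0\cap P_a}$ to $\G_0$. So the inclusion of this component in $M_0$ satisfies the hypothesis of Lemma \ref{pullback}. The deck group $H/\G_0$ permutes the components of $S_a$ transitively, so the same is true of every component. We conclude that
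\begin{equation}\label{hypersurface bound}
\codim Y_{\leq j}(S_a,V)\geq n-1-2j
\end{equation}
for all $a$, all $j$ and all $k$-local systems $V$ on $M_0$.

\medskip

Suppose that \eqref{half} fails for $M_0$. Then for some $k$, $V$ and $j<n/2$, the set $Z_{\leq j}(M_0,V)$ has an irreducible component $Z$ of codimension at most $n-1-2j$. By \eqref{hypersurface bound} and Lemma \ref{invariance}, $Z$ is stable under $\lambda_{S_a}(k^\times)$ for every $a$.

Fix $\chi\in Z$. For $t\in(k^\times)^{H\backslash\cW}$, the restriction of $\chi_t$ to $\G_0$ is $\prod_a\lambda_{S_a}(t_a)$, so $\chi\chi_t\in Z$. By Shapiro's lemma, for \emph{every} $t$ there is an $i\leq j$ with
\[
H_i\bigl(H,\Ind_{\G_0}^H(V\otimes\chi)\otimes\chi_t\bigr)=H_i(M_0,V\otimes\chi\chi_t)\neq0.
\]
This contradicts Theorem \ref{step one} for the representation $\Ind_{\G_0}^H(V\otimes\chi)$.
\end{proof}

\section{Towers of covers}\label{sec:towers}

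In this section $M_0$ may be any closed orientable $n$-manifold which satisfies generic vanishing. Write $\G_0=\pi_1(M_0)$ and $B=B(M_0)$, and let $C_\bullet$ be the chain complex of the universal cover.

\subsection{Abelian covers}
The commutative algebra below is familiar from the study of perverse sheaves and abelian duality spaces; compare \cite{BSS,DSY,LMW}.

\begin{proof}[Proof of Corollary \ref{abelian}]
Let $\Lambda$ be $\Z$ or a field, and let $L$ be a local system of free $\Lambda$-modules. Put $R=\Lambda[B]$ and
\[
P_\bullet=(L\otimes_\Lambda R)\otimes_{\Z[\G_0]}C_\bullet.
\]
This is a bounded complex of finite free modules over the regular ring $R$, and it computes $H_*(M_0^{ab},L)$.

Let $\fp\in\Spec R$ have residue field $\kappa(\fp)$, and suppose that $H_j(P_\bullet\otimes_R\kappa(\fp))\neq0$. Consider the closure of $\fp$ in its fibre over $\Spec\Lambda$. After extending scalars to an algebraically closed field $k$, it lies in $Z_j(M_0,L\otimes k)$. Hence $\operatorname{ht}\fp\geq|n-2j|$. Let $P^{\fp}_\bullet$ denote the minimal complex of free $R_\fp$-modules homotopy equivalent to $P_\bullet\otimes_RR_\fp$. We have shown that
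\begin{equation}\label{minimal}
P^\fp_j=0\quad\text{whenever}\quad|n-2j|>\operatorname{ht}\fp.
\end{equation}

\medskip

(1) Suppose that $\bigoplus_{j>q_0}H_j(P_\bullet)\neq0$. Let $\fp$ be a minimal prime of its support, and let $h$ be its height. For $j>q_0$ we have $2j-n\geq j-q_0$, so $P_j^\fp=0$ for $j>q_0+h$ by \eqref{minimal}. The complex
\[
0\to P^\fp_{q_0+h}\to\cdots\to P^\fp_{q_0}
\]
consists of free modules over a local ring of depth $h$, and its homology in degrees $>q_0$ has finite length. By the acyclicity lemma of Peskine--Szpiro \cite[Lemme 1.8]{PS}, this homology is zero. That contradicts the choice of $\fp$, so the vanishing holds.

If $\Lambda=\Z$ and $p$ is prime, the kernel of $p$ on $H_{q_0}(M_0^{ab},L)$ is a quotient of $H_{q_0+1}(M_0^{ab},L/p)$, which is zero.

\medskip

(2) Take $L=V$ and let $\fp$ be the augmentation ideal. Then $P_j^\fp$ has rank $\dim H_j(M_0,V)$. Suppose that $H_i(M_0,V)=0$ for some $i\geq q_0$. Then $P_i^\fp=0$, so the terms of degree $>i$ form a direct summand of $P_\bullet^\fp$. This summand is minimal, and it is acyclic by (1), so it is zero. Thus $H_j(M_0,V)=0$ for all $j\geq i$.

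Now apply this to $V^\vee$ and use Poincar\'e duality. We find that if $H_i(M_0,V)=0$ for some $i\leq n-q_0=q_0+l_0$, then $H_j(M_0,V)=0$ for all $j\leq i$. Together, the two statements give (2).

\medskip

(3) By duality we may assume $j\leq n/2$. Take $L=V$ and put $R_N=\Lambda[B/N]$. There is a spectral sequence
\[
\Tor_a^R(H_i(P_\bullet),R_N)\implies H_{a+i}(M_0(N),V).
\]
By \eqref{minimal}, the modules $H_i(P_\bullet)$ with $i\leq j$ have support of dimension at most $b-(n-2j)$. After filtering them, it suffices to show that
\[
\dim_\Lambda\Tor_*^R(R/\mathfrak q,R_N)=O(N^e)
\]
for every prime ideal $\mathfrak q$, where $e=\dim R/\mathfrak q$.

By Noether normalization for Laurent polynomial rings, $B$ has a basis $t_1,\dots,t_b$ such that $R/\mathfrak q$ is finite over $R'=\Lambda[t_1^{\pm1},\dots,t_e^{\pm1}]$. The Tor groups are the Koszul homology of $t_1^N-1,\dots,t_b^N-1$ on $R/\mathfrak q$. A finite free resolution of $R/\mathfrak q$ over $R'$ shows that the Koszul homology of the first $e$ elements has total dimension $O(N^e)$. Each further element at most doubles the total dimension.
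\end{proof}

\subsection{Completed cohomology}
Fix an open, torsion-free, pro-$p$ subgroup $U_0\sub\cG$ and put $\Omega=\Zp[[U_0]]$. The \emph{codimension} of a finitely generated $\Omega$-module $E$ is the least $a$ such that $\Ext^a_\Omega(E,\Omega)\neq0$. The ring $\Omega$ is Auslander regular \cite{Ve}, so every subquotient of $\Ext^a_\Omega(E,\Omega)$ has codimension at least $a$.

\begin{proof}[Proof of Theorem \ref{completed}]
Let $j>q_0$. Fix an open normal subgroup $U\sub\cG$, and put
\[
V=\Fp[\cG/U],\qquad U(m)=U\cap\Ker(\cG\to B/p^m).
\]
The group $H_j(M_0,V\otimes\Fp[B/p^m])$ is the mod $p$ homology of the fibre product $M_U\times_{M_0}M_0(p^m)$. This fibre product has $M_{U(m)}$ as a connected component, compatibly in $m$. Inverse limits of finite groups are exact, so we get an injection
\[
\varprojlim_mH_j(M_{U(m)},\Fp)\hookrightarrow H_j\bigl(M_0,V\otimes\Fp[[B\otimes\Zp]]\bigr).
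\]
The ring $\Fp[[B\otimes\Zp]]$ is the completion of $\Fp[B]$ at its augmentation ideal, so it is flat over $\Fp[B]$. The right hand side is therefore
\[
H_j(M_0^{ab},V)\otimes_{\Fp[B]}\Fp[[B\otimes\Zp]],
\]
which vanishes by Corollary \ref{abelian}(1). Passing to the limit over $U$ gives
\begin{equation}\label{mod p}
H_j(M_0,\Fp[[\cG]])=\varprojlim_UH_j(M_U,\Fp)=0\qquad(j>q_0).
\end{equation}

\medskip

The Pontryagin dual of \eqref{mod p} is the case $s=1$ of (1), and the general case follows by induction on $s$. For (2), note that $\tH_j=H_j(M_0,\Zp[[\cG]])$ is finitely generated over $\Omega$, and that there are exact sequences
\[
0\to\tH_j/p\to H_j(M_0,\Fp[[\cG]])\to\tH_{j-1}[p]\to0.
\]
So (2) follows from \eqref{mod p} and Nakayama's lemma.

\medskip

For (3) we use, as in \cite{CE,Scho}, the Poincar\'e duality spectral sequence of \cite[\S1.3]{CE}:
\[
\Ext^a_\Omega(\tH_i,\Omega)\implies\tH_{n-a-i}.
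\]
By (2), only terms with $i\leq q_0$ occur. So $\tH_j$ has a finite filtration whose graded pieces are subquotients of modules $\Ext^a_\Omega(\tH_i,\Omega)$ with $a\geq n-q_0-j=q_0+l_0-j$. This gives the first bound.

Finally, let $\cG=B\otimes\Zp$, and take $L=\Z$ in the proof of Corollary \ref{abelian}. The ring $\Zp[[\cG]]$ is flat over $\Z[B]$, so $\tH_j=H_j(P_\bullet)\otimes_{\Z[B]}\Zp[[\cG]]$. By \eqref{minimal}, the support of $H_j(P_\bullet)$ has codimension at least $n-2j$. Flat base change does not decrease this codimension, which gives the second bound.
\end{proof}

\end{document}
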